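\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\tmax}{\otimes_{\max}}
\DeclareMathOperator{\tr}{tr}
\title[A short proof that \(C^*(\F_2\times\F_2)\) fails the LLP]
{A short proof that \texorpdfstring{\(C^*(\F_2\times\F_2)\)}{C*(F2 x F2)}
fails the local lifting property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
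We give a short proof of the theorem, due independently to Roydor, Ioana
and Ma, that \(C^*(\F_k\times\F_m)\) does not have the local lifting
property when \(k,m\ge2\). It uses Pauli matrices, expander graphs and the
standard form of a von Neumann algebra. One commutator identity replaces
the deformation and the Fourier--Walsh analysis of the earlier proofs.
We also recover Roydor's two refinements: the algebra does not locally
embed into \(C^*(\F_\infty)\), and the obstruction can be realized by
matrices that almost commute in operator norm.
\end{abstract}

\maketitle

\section{Introduction}
Following Kirchberg \cite{Kirchberg}, one says that a unital
\(C^*\)-algebra \(A\) has the \emph{local lifting property} (LLP) when the
following holds. Whenever \(J\) is a closed ideal of a unital
\(C^*\)-algebra \(B\) and \(\rho:A\to B/J\) is unital and completely
positive (u.c.p.), the restriction of \(\rho\) to any finite-dimensional
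operator system lifts to a u.c.p.\ map into \(B\).

Nuclear \(C^*\)-algebras and full \(C^*\)-algebras of free groups have this
property (see \cite{Pisier}), whereas \(\B(\ell_2)\) does not \cite{JP}.
Full group \(C^*\)-algebras without it were found by Thom \cite{Thom} and by
Ioana, Spaas and Wiersma \cite{ISW}, by means of property \((T)\) and its
relative version. The case of a product of two free groups was raised by
Ozawa \cite[Section~3]{OzawaQWEP}. It was settled in November 2026,
independently by Roydor \cite{Roydor}, Ioana \cite{Ioana26} and Ma
\cite{Ma}. The purpose of this note is to give a simpler proof of their
result.

\begin{maintheorem}\label{thm:main}
If \(k,m\ge2\), then \(C^*(\F_k\times\F_m)\) does not have the LLP.
\end{maintheorem}

In particular, a maximal tensor product of two algebras with the LLP need
not have it. See \cite[Lemma~5]{Ozawa13} for an equivalent statement about
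dilations of matrices, and \cite{RoydorDay} for consequences concerning
arbitrary tensor products.

One says that \(A\) \emph{locally embeds into} \(C^*(\F_\infty)\) when
\(\inf_j\|j\|_{\cb}\|j^{-1}\|_{\cb}=1\) for each nonzero finite-dimensional
subspace \(E\subset A\), where \(j\) runs over the linear injections of
\(E\) into \(C^*(\F_\infty)\). This is a consequence of the LLP, and our
argument also yields the stronger result \cite[Theorem~C]{Roydor}.

\begin{maintheorem}\label{thm:local}
If \(k,m\ge2\), then \(C^*(\F_k\times\F_m)\) is not locally embeddable into
\(C^*(\F_\infty)\).
\end{maintheorem}

Both theorems follow from the next one. We write \(\tr\) for the normalized
trace of a matrix algebra, \(\|X\|_2=\tr(X^*X)^{1/2}\), and
\([X,Y]=XY-YX\).

\begin{maintheorem}\label{thm:gap}
Let \(d\ge2\). There are \(\delta>0\), an infinite set
\(I\subset\mathbb N\) and, for \(n\in I\), real orthogonal matrices
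\(U_{s,n},V_{s,n}\) \((0\le s\le d)\) acting on a finite-dimensional
Hilbert space \(H_n\), with the following properties. First,
\begin{equation}\label{eq:almost}
 \max_{s,t}\|[U_{s,n},V_{t,n}]\|_2\longrightarrow0.
\end{equation}
Second, let \(u_s,v_s\) \((0\le s\le d)\) be unitaries on any Hilbert space
\(K\) with \(u_sv_t=v_tu_s\) for all \(s,t\). Then, for every \(n\in I\) and
every unit vector \(w\in K\otimes H_n\),
\begin{equation}\label{eq:gap}
 \max_s\,\max\bigl\{\|(u_s\otimes U_{s,n})w-w\|,\
                    \|(v_s\otimes V_{s,n})w-w\|\bigr\}\ge\delta .
\end{equation}
\end{maintheorem}

A small change in the construction gives the following complement, which
is not needed for Theorems~\ref{thm:main} and~\ref{thm:local}.

\begin{maintheorem}\label{thm:norm}
Theorem~\ref{thm:gap} remains true with the operator norm in
\eqref{eq:almost}.
\end{maintheorem}

For \(d=2\) this gives \cite[Theorem~D]{Roydor}. Indeed, if \((h_l)\) is
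the standard basis of \(H_n\), \(T\in\B(H_n,K)\) and
\(w=\sum_lTh_l\otimes h_l\), then
\(\|(u\otimes X)w-w\|=\|uT-TX\|_{\mathrm{HS}}\) for real orthogonal \(X\).

The three known proofs rest on Ioana's construction of almost commuting
matrices \cite{Ioana21}, or on a variant of it. One family consists of
\(n\) sign matrices. The other is the union of two groups of exponential
size, the second a small deformation of the first. After passing to a
standard form, one averages over the two groups, expands in a Walsh basis,
and uses the deformation to bound the Walsh degree. A further estimate on
the discrete cube then gives a contradiction. The shortest version, and the
closest to ours, is Ma's \cite[Sections~2--4]{Ma}.

We dispense with the deformation, the two groups and all the analysis on
the cube. The LLP applies to a tracial ultraproduct, so it suffices to have
families \((a_i)\), \((b_j)\) which commute for \emph{most} pairs
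\((i,j)\). We take the two Pauli matrices at sites \(i\) and \(j\), which
commute unless \(i=j\). Exactly commuting unitaries nevertheless detect the
rare event \(i=j\). To see this, we use a standard form for each of the two
free factors. The spectral gap lets us replace \(i\) in one, and \(j\) in
the other, by the same independent index \(k\). A two-line inequality
(Lemma~\ref{lem:commutator}) then contradicts \(a_kb_k=-b_ka_k\).

Several ingredients are borrowed. The encoding of a long family by one
block diagonal unitary and a few unitaries with spectral gap is Ioana's
\cite[Section~5.1]{Ioana21}; we use it with permutations, as Ma does.
The Powers--St{\o}rmer inequality in standard form, or a sharpening of it,
is used in all of \cite{Roydor,Ioana26,Ma}, and Ozawa had earlier combined
noncommutative square roots with a spectral gap in \cite{OzawaB}.
Lemma~\ref{lem:root}(iii) is a form of Uhlmann's theorem \cite{Uhlmann}, and
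Lemma~\ref{lem:commutator} is a version of what is known in quantum
information as monogamy of entanglement. The passage from
Theorem~\ref{thm:gap} to Theorem~\ref{thm:local} follows Roydor's idea
\cite{Roydor,RoydorLE}. Theorem~\ref{thm:norm} uses Clifford matrices of
nearly orthogonal vectors, a source of almost commuting matrices that
appears in \cite{CRSV}.

\section{The construction of the matrices}\label{sec:matrices}

We write \([n]=\{1,\dots,n\}\), and \(\E\) denotes the uniform average over
the indicated indices in \([n]\). The subscript \(n\) is often omitted.

\subsection{Pauli matrices on \texorpdfstring{\(n\)}{n} sites}
Let \(S=(\ell_2^2)^{\otimes n}\) and
\[
 \sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
 \tau=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
For \(i\in[n]\), let \(a_i\) and \(b_i\) act as \(\sigma\) and \(\tau\),
respectively, on the \(i\)-th factor of \(S\), and trivially on the other
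factors. Then
\begin{equation}\label{eq:pauli}
 [a_i,b_j]=0\quad(i\ne j),\qquad [a_k,b_k]=2a_kb_k .
\end{equation}

\subsection{Expanders}
We use the existence of expander graphs in the following form. For each
\(d\ge2\) there are \(C>0\), an infinite set \(I\subset\mathbb N\) and, for
\(n\in I\), permutations \(p_1,\dots,p_d\) of \([n]\) such that
\begin{equation}\label{eq:expander}
 \E_{i,k}\|F(i)-F(k)\|^2
 \le\frac{C^2}{d}\sum_{s=1}^d\E_i\|F(p_s(i))-F(i)\|^2
\end{equation}
for every function \(F\) from \([n]\) to a Hilbert space. For scalar \(F\)
this is the usual spectral gap, and the general case follows by summing
over coordinates. The two maps \(x\mapsto x+1\) and \(x\mapsto-1/x\) on the
projective lines over the prime fields already suffice
\cite[Theorem~4.4.2]{Lubotzky}. Theorems~\ref{thm:main} and~\ref{thm:local}
need only one value of \(d\), so for them the expanders given by an
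elementary counting argument will do; see \cite{HLW} or
\cite[Lemma~3]{Ma}.

\subsection{The two families}
For \(n\in I\), let \(H_n\) be the space of arrays
\(w=(w_{ij})_{i,j\in[n]}\) of vectors in \(S\), with
\(\|w\|^2=\E_{i,j}\|w_{ij}\|^2\). Define
\begin{equation}\label{eq:encoding}
\begin{aligned}
 (U_0w)_{ij}&=a_iw_{ij},&\qquad (U_sw)_{ij}&=w_{p_s(i),j},\\
 (V_0w)_{ij}&=b_jw_{ij},&\qquad (V_sw)_{ij}&=w_{i,p_s(j)}
 \qquad(1\le s\le d).
\end{aligned}
\end{equation}
These are real orthogonal matrices in the standard basis. Clearly \(U_s\)
commutes with \(V_t\) unless \(s=t=0\), and \([U_0,V_0]\) is block diagonal
with blocks \([a_i,b_j]\). Only \(n\) of these \(n^2\) blocks are nonzero,
by \eqref{eq:pauli}. Hence \(\|[U_0,V_0]\|_2^2=4/n\), and
\eqref{eq:almost} holds.

\section{A commutator inequality from two standard forms}\label{sec:standard}

We recall what is needed about standard forms; see \cite{Haagerup} or
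\cite[Section~IX.1]{Takesaki}. Every von Neumann algebra \(N\) acts on a
Hilbert space \(L_2(N)\) by a unital \(*\)-representation on the left and a
commuting unital \(*\)-antirepresentation on the right. There is a cone
\(L_2(N)^+\), stable under \(\zeta\mapsto z\zeta z^*\) for \(z\in N\), in
which each positive normal functional \(\varphi\) has a unique
representative \(\varphi^{1/2}\), meaning that
\(\varphi(z)=\langle z\varphi^{1/2},\varphi^{1/2}\rangle\) for \(z\in N\).
The Powers--St{\o}rmer inequality states that
\begin{equation}\label{eq:PS}
 \|\varphi^{1/2}-\psi^{1/2}\|^2\le\|\varphi-\psi\|.
\end{equation}

Let \(M\subset\B(K)\) be a von Neumann algebra and \(S\) a
finite-dimensional Hilbert space. We regard \(M\), \(M'\) and \(\B(S)\) as
three mutually commuting algebras on \(K\otimes S\). Put
\(N=M'\otimes\B(S)\), so that \(N'=M\). For \(w\in K\otimes S\), define
\[
 \xi_M(w)=\varphi_w^{1/2}\in L_2(N),\qquad\text{where }
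 \varphi_w(z)=\langle zw,w\rangle\quad(z\in N).
\]
When \(K=K_1\otimes K_2\) and \(M=\B(K_1)\), this is the square root of the
reduced density operator of \(w\) on \(K_2\otimes S\).

\begin{lemma}\label{lem:root}
Let \(w,w'\in K\otimes S\), and let \(u\in M\) and \(a\in\B(S)\) be unitary.
\begin{enumerate}
\item[(i)] \(\xi_M(uaw)=a\,\xi_M(w)\,a^*\).
\item[(ii)] \(\|\xi_M(w')-\xi_M(w)\|^2\le\|w'-w\|\,(\|w'\|+\|w\|)\).
\item[(iii)] There is a contraction \(x\in M\) with
\(\|(a-x)w\|\le\|[a,\xi_M(w)]\|\).
\end{enumerate}
\end{lemma}
\begin{proof}
Since \(u\) commutes with \(N\), both sides of (i) are vectors of the cone
representing \(z\mapsto\varphi_w(a^*za)\). Part (ii) follows from
\eqref{eq:PS}, because its right side bounds
\(\|\varphi_{w'}-\varphi_w\|\).

For (iii), write \(\xi=\xi_M(w)\). As \(\|z\xi\|=\|zw\|\) for \(z\in N\),
there is a partial isometry \(W:L_2(N)\to K\otimes S\) which sends \(z\xi\)
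to \(zw\) and vanishes on \((N\xi)^\perp\). It intertwines the left actions
of \(N\), and \(W^*w=\xi\). Let \(R\) be right multiplication by \(a\) on
\(L_2(N)\). Then \(x=WRW^*\) is a contraction in \(N'=M\), and
\((a-x)w=W(a\xi-\xi a)\).
\end{proof}

The same construction applies with \(M'\) in place of \(M\). Using both at
once gives the main inequality.

\begin{lemma}\label{lem:commutator}
For all \(w\in K\otimes S\) and all unitaries \(a,b\in\B(S)\),
\[
 \tfrac12\|[a,b]w\|\le\|[a,\xi_M(w)]\|+\|[b,\xi_{M'}(w)]\|.
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:root}(iii), choose a contraction \(x\in M\) for \(a\) and
a contraction \(y\in M'\) for \(b\). They commute with each other and with
\(\B(S)\), so
\[
 [a,b]w=(a-x)(b-y)w-(b-y)(a-x)w.
\]
The norm of the right side is at most \(2\|(b-y)w\|+2\|(a-x)w\|\).
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:gap}}
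It remains to prove \eqref{eq:gap}. Let \(\varepsilon\) be its left side,
and let \(M\) be the von Neumann algebra generated by the \(u_s\), so that
\(v_s\in M'\). View \(w\) as an array of vectors \(w_{ij}\in K\otimes S\),
and put
\[
 \xi_{ij}=\xi_M(w_{ij}),\qquad \eta_{ij}=\xi_{M'}(w_{ij}).
\]
For vectors depending on some of the indices \(i,j,k\), write
\(\|\zeta_{ijk}\|_{\av}=(\E_{i,j,k}\|\zeta_{ijk}\|^2)^{1/2}\).

The unit vector \(w'=(u_s\otimes U_s)w\) is within \(\varepsilon\) of \(w\).
By Lemma~\ref{lem:root}(ii) and the Cauchy--Schwarz inequality,
\(\|\xi_M(w'_{ij})-\xi_{ij}\|_{\av}^2\le2\varepsilon\).
By Lemma~\ref{lem:root}(i), the vector \(\xi_M(w'_{ij})\) equals
\(a_i\xi_{ij}a_i^*\) if \(s=0\), and \(\xi_{p_s(i),j}\) otherwise. Thus
\[
 \|[a_i,\xi_{ij}]\|_{\av}\le\sqrt{2\varepsilon},\qquad
 \|\xi_{p_s(i),j}-\xi_{ij}\|_{\av}\le\sqrt{2\varepsilon}
 \quad(1\le s\le d).
\]
Applying \eqref{eq:expander} for each \(j\) and averaging, we get
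\(\|\xi_{ij}-\xi_{kj}\|_{\av}\le C\sqrt{2\varepsilon}\). Therefore
\begin{equation}\label{eq:left}
 \|[a_k,\xi_{ij}]\|_{\av}
 \le\|[a_k,\xi_{kj}]\|_{\av}+2\|\xi_{ij}-\xi_{kj}\|_{\av}
 \le(1+2C)\sqrt{2\varepsilon}.
\end{equation}
Exchanging the roles of the two families, of \(i\) and \(j\), and of \(M\)
and \(M'\) gives
\begin{equation}\label{eq:right}
 \|[b_k,\eta_{ij}]\|_{\av}\le(1+2C)\sqrt{2\varepsilon}.
\end{equation}
By \eqref{eq:pauli}, \(\frac12[a_k,b_k]\) is unitary.
Lemma~\ref{lem:commutator} now yields
\begin{equation}\label{eq:end}
 1=\|w_{ij}\|_{\av}
 \le\|[a_k,\xi_{ij}]\|_{\av}+\|[b_k,\eta_{ij}]\|_{\av}
 \le2(1+2C)\sqrt{2\varepsilon}.
\end{equation}
This is \eqref{eq:gap} with \(\delta=\frac18(1+2C)^{-2}\).\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Let \(G=\F_{d+1}\times\F_{d+1}\). Assign the \(U_{s,n}\) to the free
generators of the first factor and the \(V_{s,n}\) to those of the second,
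and write \(X_{g,n}\) for the matrix assigned to a generator \(g\).
Let \(B=\prod_{n\in I}\B(H_n)\), and let \(J\) be the closed ideal of
bounded sequences that tend to zero in \(\|\cdot\|_2\).
By \eqref{eq:almost}, the classes of the sequences \((X_{g,n})_n\) define a
unital \(*\)-homomorphism \(\rho:C^*(G)\to B/J\).

Suppose that \(C^*(\F_k\times\F_m)\) has the LLP. Since \(G\) embeds in
\(\F_k\times\F_m\), this algebra contains \(C^*(G)\) as the range of a
conditional expectation \cite[Section~2.5]{BO}, so \(\rho\) extends to a
u.c.p.\ map on it. Hence \(\rho\) has a u.c.p.\ lift on the operator system
spanned by \(1\), the generators of \(G\) and their inverses. Apply the
theorems of Arveson and Stinespring to each coordinate of the lift.
We obtain unitary representations \(\pi_n\) of \(G\) on Hilbert spaces
\(K_n\), and isometries \(T_n:H_n\to K_n\), such that
\[
 \|T_n^*\pi_n(g)T_n-X_{g,n}\|_2\longrightarrow0
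\]
for each generator \(g\). With \((h_l)\) the standard basis of \(H_n\), form
the unit vector \(w_n=(\dim H_n)^{-1/2}\sum_lT_nh_l\otimes h_l\).
Since \(X_{g,n}\) is real orthogonal,
\[
 \langle(\pi_n(g)\otimes X_{g,n})w_n,w_n\rangle
 =\tr\bigl(T_n^*\pi_n(g)T_n\,X_{g,n}^*\bigr)\longrightarrow1.
\]
Thus \(\|(\pi_n(g)\otimes X_{g,n})w_n-w_n\|\to0\) for each generator \(g\),
which contradicts \eqref{eq:gap}.\qed

\medskip
The rest of the note concerns the two refinements.

\subsection{Proof of Theorem~\ref{thm:local}}
We need two classical facts about a product \(D\) of matrix algebras; see
\cite[Chapters~6 and~9]{Pisier}. By Kirchberg's theorem, the minimal and
maximal norms agree on \(C^*(\F_\infty)\otimes D\). Also, a completely
bounded map \(\psi\) from a \(C^*\)-algebra \(A\) to \(\B(K)\) has
decomposable norm \(\|\psi\|_{\cb}\), so
\(\psi\otimes\id:A\tmax D\to\B(K)\tmax D\) has norm at most
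\(\|\psi\|_{\cb}\).

Keep the notation above. It suffices to treat the subalgebra \(C^*(G)\).
Let \(\Sigma\subset G\) consist of the generators and the unit \(e\), and
set \(X_{e,n}=1\). By \eqref{eq:gap} and the parallelogram law, every
unitary representation \(\pi\) of \(G\) satisfies
\begin{equation}\label{eq:min}
 \Bigl\|\sum_{g\in\Sigma}\pi(g)\otimes X_{g,n}\Bigr\|
 \le\theta:=|\Sigma|-2+\sqrt{4-\delta^2}<|\Sigma|.
\end{equation}
As \(G\) is residually finite, it has representations \(r_n\) by permutation
matrices with \(\tr r_n(g)\to0\) for \(g\ne e\). For \(g\in\Sigma\), let
\(Y_g=(X_{g,n}\otimes r_n(g))_n\), an element of a product \(D\) of matrix
algebras. Applying \eqref{eq:min} to \(\pi\otimes r_n\) shows that
\(t=\sum_{g\in\Sigma}g\otimes Y_g\) has norm at most \(\theta\) in
\(C^*(G)\otimes_{\min}D\).

Let \(q:D\to Q\) be the quotient map onto the tracial ultraproduct along a
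free ultrafilter. The \(q(Y_g)\) define a representation of \(G\) in \(Q\),
and the \(r_n\) define one in another tracial ultraproduct \(Q_0\). Both
have trace zero at every \(g\ne e\), so each generates a copy of the group
von Neumann algebra \(L(G)\). Represent \(C^*(G)\) faithfully on a Hilbert
space \(K\) and extend each \(r_n\) to a u.c.p.\ map on \(\B(K)\). Composing
with the trace-preserving conditional expectation onto \(L(G)\) gives a
u.c.p.\ map
\[
 \Phi:\B(K)\longrightarrow Q_0\longrightarrow L(G)\subset Q,
 \qquad \Phi(g)=q(Y_g)\quad(g\in\Sigma).
\]

Let \(j:\operatorname{span}\Sigma\to C^*(\F_\infty)\) be a linear injection.
By Wittstock's theorem, \(j^{-1}\) extends to
\(\psi:C^*(\F_\infty)\to\B(K)\) with the same completely bounded norm.
The two facts, applied to \((\Phi\psi j\otimes\id)(t)\), give
\[
 \Bigl\|\sum_{g\in\Sigma}q(Y_g)\otimes Y_g\Bigr\|_{Q\tmax D}
 \le\theta\,\|j\|_{\cb}\|j^{-1}\|_{\cb}.
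\]
Let \(Q\) act on \(L_2(Q)\) on the left, and let \(y\in D\) act by right
multiplication by \(q(y^{\mathsf T})\), with the transpose taken in each
coordinate. These are commuting representations, and each
\(q(Y_g)\otimes Y_g\) fixes the vector \(1\). The left side is therefore
\(|\Sigma|\), and \(\|j\|_{\cb}\|j^{-1}\|_{\cb}\ge|\Sigma|/\theta>1\).\qed

\subsection{Proof of Theorem~\ref{thm:norm}}
We keep \eqref{eq:encoding} and change only \(S\), \(a_i\) and \(b_j\).
On \(S=(\ell_2^2)^{\otimes(n+1)}\), the matrices
\(\gamma_i=\sigma^{\otimes i}\otimes\tau\otimes1^{\otimes(n-i)}\),
\(0\le i\le n\), are pairwise anticommuting real self-adjoint unitaries.
For \(x\in\R^n\) put \(\gamma(x)=\sum_{i=1}^nx_i\gamma_i\). Then
\(\gamma(x)\gamma(y)+\gamma(y)\gamma(x)=2\langle x,y\rangle1\). Hence
\(\gamma(x)\) is real orthogonal when \(\|x\|=1\), and
\begin{equation}\label{eq:clifford}
 [\gamma(x),\gamma(y)\gamma_0]=2\langle x,y\rangle\gamma_0 .
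\end{equation}
Let \((e_i)\) be the canonical basis of \(\R^n\), and let \((f_j)\) be the
real Fourier basis
\[
 f_j=n^{-1/2}\sum_{k=1}^n
 \Bigl(\cos\frac{2\pi jk}{n}+\sin\frac{2\pi jk}{n}\Bigr)e_k
 \qquad(j\in[n]).
\]
It is orthonormal, because
\((\cos\alpha+\sin\alpha)(\cos\beta+\sin\beta)
=\cos(\alpha-\beta)+\sin(\alpha+\beta)\).
Take \(a_i=\gamma(e_i)\) and \(b_j=\gamma(f_j)\gamma_0\).
By \eqref{eq:clifford},
\(\|[U_0,V_0]\|=2\max_{i,j}|\langle e_i,f_j\rangle|\le\sqrt{8/n}\).

The proofs of \eqref{eq:left} and \eqref{eq:right} used only that the
\(a_i\) and \(b_j\) are unitary. The Hilbert--Schmidt norm of the real
linear map \(x\mapsto[\gamma(x),\xi_{ij}]\) can be computed in either basis,
so \eqref{eq:left} also holds with \(\gamma(f_k)\) in place of \(a_k\).
By \eqref{eq:clifford}, \(\frac12[\gamma(f_k),b_k]=\gamma_0\) is unitary.
Thus \eqref{eq:end} holds with the same replacement, and \eqref{eq:gap}
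follows with the same \(\delta\).\qed

\medskip
\noindent\textbf{AI assistance.} This note was written by an AI model.
Its proofs have not been checked by a proof assistant.

\end{document}
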